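\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NSR}{\mathrm{NSR}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dev}{dev}

\title{A short proof of stability for phase retrieval with polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The polarization method of Alexeev, Bandeira, Fickus and Mixon recovers a signal in $\CC^M$ from noisy intensity measurements arranged along an expander graph. We give a short proof of their stability theorem, for the same measurements and the same reconstruction procedure. The proof uses a single net argument, and it analyzes angular synchronization directly by truncating the eigenvector to the unit disc. The only substantial result we import is the classical Cheeger inequality. The argument also shows that $\mathcal{O}(M)$ measurements suffice in place of $\mathcal{O}(M\log M)$, as those authors expected.
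\end{abstract}

\section{Introduction}

Let $\varphi_1,\ldots,\varphi_N\in\CC^M$ be known vectors. \emph{Phase retrieval} asks for an estimate of an unknown $x\in\CC^M$, up to a unimodular factor, from the numbers
\begin{equation}
\label{eq.data}
z_\ell:=|\langle x,\varphi_\ell\rangle|^2+\nu_\ell,
\end{equation}
where $\nu\in\RR^N$ is noise. Such data arise whenever a detector records the intensity of a wave but not its phase. For random measurement vectors, semidefinite programming gives stable recovery with $N=\mathcal{O}(M\log M)$~\cite{CSV}, and even with $N=\mathcal{O}(M)$~\cite{CL}.

Alexeev, Bandeira, Fickus and Mixon~\cite{ABFM} introduced a spectral alternative. They place Gaussian vectors on the vertices of an expander, read off relative phases along its edges, prune the graph, and estimate the vertex phases by Singer's angular synchronization~\cite{Singer}. Write $\NSR:=\|\nu\|/\|x\|^2$. Their main theorem states that if $N\sim CM\log M$, then with overwhelming probability the estimate $\tilde{x}$ satisfies, for all signals at once,
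\begin{equation}
\label{eq.original}
\min_\theta\frac{\|\tilde{x}-\ee^{\ii\theta}x\|^2}{\|x\|^2}
\leq K\sqrt{\frac{M}{\log M}}\,\NSR
\qquad\text{whenever}\qquad
\NSR\leq\frac{C'}{\sqrt{M}}.
\end{equation}
The proof in~\cite{ABFM} has three separate probabilistic parts, concerning small coefficients, large coefficients and erasure robustness~\cite{FM}. It also develops a noisy version of projective uniformity, and it relies on the expander mixing lemma and on the Cheeger inequality for the connection Laplacian due to Bandeira, Singer and Spielman~\cite{BSS}.

The method was later adapted to sparse signals~\cite{BM} and to Gabor frames~\cite{PS}, and its synchronization step has been studied in its own right. Iwen, Preskitt, Saab and Viswanathan~\cite{IPSV} refined the error bound for this step, again by way of~\cite{BSS}. Filbir, Krahmer and Melnyk~\cite{FKM} gave a direct argument for the unnormalized Laplacian. However, their bound grows with the largest entry of the eigenvector, so it does not by itself give the dimension-free constant needed for~\eqref{eq.original}.

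This paper shortens the proof of~\eqref{eq.original} in two main ways.
\begin{itemize}
\item[(i)] We project each entry of the eigenvector onto the unit disc. This preserves its phases, does not increase its energy, and makes it bounded. The synchronization bound then follows in a few lines from the definition of the spectral gap, with no appeal to~\cite{BSS}.
\item[(ii)] We use randomness only once, to show that every signal has coefficients of bounded total energy, few of which are small. The control of noisy edges, of large coefficients and of the final least-squares step all follow from this by counting.
\end{itemize}
Since the net in (ii) has constant radius, the logarithm in the number of measurements disappears.

Several ingredients are borrowed. The design, the procedure and the outline of the analysis come from~\cite{ABFM}, and Theorem~\ref{thm.pruning} is their pruning argument with a simpler edge count. The observation that the eigenvector has nearly constant modulus is from~\cite{BSS}. The splitting of the edge error in~\eqref{eq.split}, without the truncation, and a form of Lemma~\ref{lem.round} appear in~\cite{FKM}. That contractions decrease Dirichlet energy is classical, but we have not seen it used to bound the synchronization error. The net argument is the standard one for tall random matrices~\cite{LPRT,Vershynin}, and its conclusion is closely related to Wang's theorem on erasure robustness~\cite{Wang}.

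Section~2 introduces the notation in the noiseless setting. Section~3 describes the procedure and states the theorem, and Section~4 contains concluding remarks. The complete proof is in the appendix.

\section{The noiseless case}

Let $G=(V,E)$ be a graph with a vector $\varphi_i\in\CC^M$ at each vertex, and write $a_i:=\langle x,\varphi_i\rangle=\varphi_i^*x$. With $\zeta:=\ee^{2\pi\ii/3}$, we have the polarization identity
\begin{equation}
\label{eq.polarization}
\frac13\sum_{k=0}^2\zeta^k|\langle x,\varphi_i+\zeta^k\varphi_j\rangle|^2
=\frac13\sum_{k=0}^2\zeta^k\Big(|a_i|^2+|a_j|^2+\zeta^{-k}\overline{a_i}a_j+\zeta^ka_i\overline{a_j}\Big)
=\overline{a_i}a_j.
\end{equation}
Put $\sgn w:=w/|w|$ and $\sgn 0:=1$. If $a_ia_j\neq0$, then three intensities determine the relative phase $\overline{\omega_i}\omega_j$, where $\omega_i:=\sgn a_i$.

To pass from relative phases to phases, we use the spectral gap. Let $H$ be a graph without isolated vertices, with adjacency matrix $A$ and degree matrix $D$. Its \emph{spectral gap} $\lambda_2(H)$ is the second smallest eigenvalue of the Laplacian $I-D^{-1/2}AD^{-1/2}$. For a complex function $g$ on the vertices, define
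\[
\|g\|_H^2:=\sum_i\deg(i)|g_i|^2,\qquad
\dev(g):=\min_{b\in\CC}\|g-b\one\|_H,\qquad
Q_0(g):=\sum_{\{i,j\}\in E(H)}|g_j-g_i|^2.
\]
The variational characterization of $\lambda_2(H)$ is the Poincar\'e inequality
\begin{equation}
\label{eq.poincare}
\lambda_2(H)\dev(g)^2\leq Q_0(g).
\end{equation}
Given unimodular edge labels with $\rho_{ji}=\overline{\rho_{ij}}$, define also
\begin{equation}
\label{eq.Q}
Q(f):=\sum_{\{i,j\}\in E(H)}|f_j-\rho_{ij}f_i|^2.
\end{equation}
If $\rho_{ij}=\overline{\omega_i}\omega_j$ on every edge, then $Q(f)=Q_0(\overline{\omega}f)$, where the product is entrywise. When $\lambda_2(H)>0$, inequality~\eqref{eq.poincare} shows that $Q$ vanishes exactly on the multiples of $\omega$. Minimizing $Q$ thus recovers the $a_i$ up to a common phase, and $x$ is then found by solving a linear system.

\section{The noisy case}

With noise, the label on an edge cannot be trusted when $\overline{a_i}a_j$ is small. The procedure of~\cite{ABFM} deletes such edges and then restores the spectral gap before it minimizes $Q$. We now recall it, leaving the number of vertices free.

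\medskip
\noindent\textbf{Measurement Design B}
\begin{itemize}
\item Fix $d\geq3$ and $\lambda\in(0,1]$. Let $G=(V,E)$ be a $d$-regular graph on $n$ vertices with $\lambda_2(G)\geq\lambda$, and orient its edges arbitrarily.
\item Let the $M\times n$ matrix $\Phi_V=[\varphi_i]_{i\in V}$ have independent $\CC\mathcal{N}(0,\frac1M)$ entries.
\item Measure with $\varphi_i$ for $i\in V$, and with $\varphi_i+\zeta^k\varphi_j$ for $(i,j)\in E$ and $k=0,1,2$.
\end{itemize}

Thus $N=(1+\frac{3d}{2})n$. In~\cite{ABFM}, $d$ is even, $\lambda=1-(2\sqrt{d-1}+\varepsilon)/d$, and $n$ is a large multiple of $M\log M$. Denote the vertex measurements by $z_i$ and the edge measurements by $z_{ijk}$. For $(i,j)\in E$, put $w_{ij}:=\frac13\sum_k\zeta^kz_{ijk}$ and $w_{ji}:=\overline{w_{ij}}$. By~\eqref{eq.polarization} and the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq.edge noise}
w_{ij}=\overline{a_i}a_j+\varepsilon_{ij},\qquad\text{where}\qquad
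\sum_{\{i,j\}\in E}|\varepsilon_{ij}|^2\leq\|\nu\|^2.
\end{equation}
Below, $e(S,S^c)$ counts the edges across a cut, and $\vol S$ is the sum of the degrees in $S$.

\medskip
\noindent\textbf{Phase Retrieval Procedure B} (parameters $\alpha,\tau,\kappa\in(0,1)$)
\begin{enumerate}
\item \emph{Prune for reliability.} Repeat $\lfloor(1-\alpha)n\rfloor$ times: delete both endpoints of a remaining edge with the smallest $|w_{ij}|$.
\item \emph{Prune for connectivity.} While the remaining induced subgraph $H$ has $\lambda_2(H)<\tau$, take a Laplacian eigenvector $u\perp D^{1/2}\one$ for $\lambda_2(H)$, and order the vertices by $D^{-1/2}u$. Among the cuts of $H$ into an initial and a final segment, choose one minimizing $e(S,S^c)/\min\{\vol S,\vol S^c\}$, and delete the side with fewer vertices. Call the final graph $G'=(V',E')$.
\item \emph{Synchronize.} On $G'$, take $\rho_{ij}:=\sgn w_{ij}$, find $f\neq0$ minimizing $Q(f)/\|f\|_{G'}^2$, and put $s_i:=\sgn f_i$.
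\item \emph{Remove large vertices.} Let $V''$ consist of the $\lceil\kappa n\rceil$ vertices of $V'$ with the smallest $z_i$.
\item \emph{Solve.} Put $z_i^+:=\max\{z_i,0\}$ and $y_i:=\sqrt{z_i^+}\,s_i$ for $i\in V''$. Output the least-squares solution $\tilde{x}$ of $\Phi_{V''}^*\tilde{x}=y$, where $\Phi_{V''}:=[\varphi_i]_{i\in V''}$.
\end{enumerate}

We have made a few conventions explicit. Ties are broken arbitrarily. If $H$ has an isolated vertex, we set $\lambda_2(H):=0$, and Step~2 deletes that vertex. Negative intensities are replaced by zero, although this choice is immaterial (Remark~\ref{rem.negative}). In Step~3, $D^{1/2}f$ is a bottom eigenvector of the connection Laplacian $I-D^{-1/2}A_1D^{-1/2}$, where $A_1[j,i]=\rho_{ij}$. The matrix displayed in~\cite{ABFM} is the transpose of this one, which would conjugate the phases. We use the indexing that represents their stated objective~\eqref{eq.Q}.

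We call the parameters \emph{admissible} if there is a number $q$ with
\begin{equation}
\label{eq.admissible}
\tfrac23\leq\kappa<q<1
\qquad\text{and}\qquad
2(1-\alpha)+\sqrt{2\tau}\leq\lambda q(1-q).
\end{equation}
Admissible parameters exist for every $\lambda$: take $\kappa=\frac23$, $q=\frac34$, $\alpha=1-\frac{\lambda}{32}$ and $\tau=\frac{\lambda^2}{128}$. The choices in the appendix of~\cite{ABFM} are also admissible, since they have $0.86\leq\kappa<q$ and $2(1-\alpha)+\sqrt{2\tau}=q(1-q)-\frac{1-\lambda}{2}\leq\lambda q(1-q)$.

\begin{theorem}
\label{thm.main}
Fix $d$, $\lambda$ and admissible parameters. There are constants $C,c,K>0$, depending only on these, such that if $n\geq CM$, then Measurement Design~B has the following property with probability at least $1-2\ee^{-n}$. For all nonzero $x\in\CC^M$ and all $\nu\in\RR^N$ with
\[
\sigma:=\frac{M}{\sqrt{n}}\,\NSR\leq c,
\]
Phase Retrieval Procedure~B, applied to the data~\eqref{eq.data}, returns an estimate satisfying
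\[
\min_\theta\frac{\|\tilde{x}-\ee^{\ii\theta}x\|^2}{\|x\|^2}\leq K\sigma.
\]
\end{theorem}

This contains the main theorem of~\cite{ABFM}. Indeed, when $n$ is a large multiple of $M\log M$, we have both $n\geq CM$ and $n\geq M\log M$. The first inequality shows that $\NSR\leq C'/\sqrt{M}$ implies $\sigma\leq c$, if we take $C':=c\sqrt{C}$. The second gives $\sigma\leq\sqrt{M/\log M}\,\NSR$. Together these yield~\eqref{eq.original}.

\section{Concluding remarks}

Theorem~\ref{thm.main} improves on~\eqref{eq.original} in two respects. It holds with $N=\mathcal{O}(M)$, which was left for future work in~\cite{ABFM}. When $N$ has order $M\log M$, it tolerates noise larger by a factor of order $\sqrt{\log M}$.

As in~\cite{ABFM}, it is the \emph{squared} error that is bounded by a multiple of the noise. The only source of this loss is the square root of a small intensity in Step~5. If the smallest intensities are discarded as well, the error itself becomes linear in the noise (Remark~\ref{rem.linear}). We have not tried to optimize any constants.

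\section{Appendix}

\subsection{Graph pruning}

We first show that Steps~1 and~2 keep most of the graph.

\begin{theorem}
\label{thm.pruning}
If~\eqref{eq.admissible} holds, then Step~2 terminates with $|V'|>qn$.
\end{theorem}

We need the classical guarantee for spectral partitioning.

\begin{theorem}[Cheeger inequality~\cite{Alon,Chung}]
\label{thm.cheeger}
For a graph $H$ without isolated vertices, the cut described in Step~2 satisfies
$e(S,S^c)\leq\sqrt{2\lambda_2(H)}\,\min\{\vol S,\vol S^c\}$.
\end{theorem}

This is usually stated for connected graphs. If $H$ is disconnected, then $D^{-1/2}u$ is nonconstant but constant on components, so one of the candidate cuts has no edges.

\begin{proof}[Proof of Theorem~\ref{thm.pruning}]
Let $R$ be the set of vertices deleted so far. After Step~1, we have $|R|\leq2(1-\alpha)n<(1-q)n$. Suppose that some round of Step~2 makes $|R|\geq(1-q)n$, and stop at the first such round. A round deletes at most half of the remaining vertices, so $|R^c|>qn/2\geq(1-q)n$. Applying~\eqref{eq.poincare} in $G$ to the indicator of $R$ gives
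\[
e(R,R^c)\geq\lambda d\,\frac{|R||R^c|}{n}\geq\lambda q(1-q)\,dn.
\]
On the other hand, an edge between $R$ and $R^c$ either touches a vertex deleted in Step~1 or crosses one of the cuts made in Step~2. By Theorem~\ref{thm.cheeger}, a round that deletes a set $S$ cuts at most $\sqrt{2\tau}\,d|S|$ edges, and this is trivially true when $S$ is an isolated vertex. Hence
\[
e(R,R^c)\leq2(1-\alpha)dn+\sqrt{2\tau}\,d|R|<\big(2(1-\alpha)+\sqrt{2\tau}\big)dn,
\]
contradicting~\eqref{eq.admissible}. So $|R|<(1-q)n$ throughout. Each round deletes at least one vertex, so the loop ends.
\end{proof}

\subsection{Angular synchronization}

The next guarantee requires no assumption on the size of the noise.

\begin{theorem}
\label{thm.sync}
Let $H$ be a graph with $\lambda_2(H)\geq\tau>0$ and unimodular edge labels $\rho_{ji}=\overline{\rho_{ij}}$. Let $f\neq0$ minimize $Q(f)/\|f\|_H^2$, and write $f_i=|f_i|s_i$ with $|s_i|=1$. Then for every vector $\omega$ with unimodular entries,
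\[
\min_\theta\|s-\ee^{\ii\theta}\omega\|_H^2\leq\frac{24}{\tau}\,Q(\omega).
\]
\end{theorem}

The proof uses the following observation twice.

\begin{lemma}
\label{lem.round}
Suppose that $\|g\|_H=\|\one\|_H$, and let $m$ be the degree-weighted mean of $g$. Then $\|g-(\sgn m)\one\|_H\leq\sqrt2\,\dev(g)$.
\end{lemma}

\begin{proof}
We have $|m|\leq1$ by Cauchy--Schwarz, so
\[
\|g-(\sgn m)\one\|_H^2=2(1-|m|)\|\one\|_H^2\leq2(1-|m|^2)\|\one\|_H^2=2\dev(g)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sync}]
Replacing $f_i$, $s_i$, $\rho_{ij}$ by $\overline{\omega_i}f_i$, $\overline{\omega_i}s_i$, $\omega_i\overline{\omega_j}\rho_{ij}$, we may assume that $\omega=\one$. Scale $f$ so that $\|f\|_H=\|\one\|_H$. By minimality,
\[
Q(f)\leq Q(\one)=\sum_{\{i,j\}\in E(H)}|\rho_{ij}-1|^2=:\eta^2.
\]
Let $g_i:=f_i/\max\{1,|f_i|\}$ be the projection of $f_i$ onto the closed unit disc. This projection is $1$-Lipschitz and commutes with rotations, so on every edge
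\begin{equation}
\label{eq.split}
|g_j-g_i|\leq|g_j-\rho_{ij}g_i|+|\rho_{ij}-1||g_i|\leq|f_j-\rho_{ij}f_i|+|\rho_{ij}-1|.
\end{equation}
Thus $Q_0(g)\leq4\eta^2$, and~\eqref{eq.poincare} gives $\dev(g)\leq2\eta/\sqrt\tau$.

Next, $\big||f_j|-|f_i|\big|\leq|f_j-\rho_{ij}f_i|$, so $Q_0(|f|)\leq\eta^2$. Since $|s_i-g_i|=\max\{1-|f_i|,0\}$ and $|f|$ has positive mean, Lemma~\ref{lem.round} and~\eqref{eq.poincare} give
\[
\|s-g\|_H\leq\big\||f|-\one\big\|_H\leq\sqrt2\,\dev(|f|)\leq\sqrt2\,\eta/\sqrt\tau.
\]
Therefore $\dev(s)\leq\dev(g)+\|s-g\|_H\leq(2+\sqrt2)\eta/\sqrt\tau$. Applying Lemma~\ref{lem.round} to $s$ finishes the proof, because $2(2+\sqrt2)^2<24$.
\end{proof}

\subsection{Projective uniformity}

This is the only place where randomness enters.

\begin{lemma}
\label{lem.random}
For each $\delta\in(0,1)$, there are $t\in(0,1)$ and $C>0$ such that if $n\geq CM$, then with probability at least $1-2\ee^{-n}$, every $x\in\CC^M$ with $\|x\|^2=M$ satisfies
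\begin{equation}
\label{eq.random}
\sum_{i\in V}|\langle x,\varphi_i\rangle|^2\leq9n
\qquad\text{and}\qquad
\#\{i\in V:|\langle x,\varphi_i\rangle|<t\}\leq\delta n.
\end{equation}
\end{lemma}

\begin{proof}
Choose $t\in(0,\frac12)$ with $2(4t^2)^{\delta/2}\leq\ee^{-2}$, and put $r:=t\sqrt\delta/6$ and $C:=2\log(1+2/r)$. By the volume bound~\cite[Lemma~5.2]{Vershynin}, the unit sphere of $\CC^M$ has an $r$-net with at most $(1+2/r)^{2M}\leq\ee^n$ points.

Let $\Gamma:=\sqrt{M}\,\Phi_V^*$. For a fixed unit vector $v$, the variables $X_i:=|(\Gamma v)_i|^2$ are independent and exponential with mean $1$. In particular, $\mathbb{E}\,\ee^{X_i/2}=2$ and $\Pr(X_i<4t^2)\leq4t^2$. Markov's inequality and a union bound over index sets give, respectively,
\begin{align*}
\Pr\big(\|\Gamma v\|^2>6n\big)&\leq2^n\ee^{-3n}\leq\ee^{-2n},\\
\Pr\big(\#\{i:|(\Gamma v)_i|<2t\}\geq\delta n/2\big)&\leq2^n(4t^2)^{\delta n/2}\leq\ee^{-2n}.
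\end{align*}
With probability at least $1-2\ee^{-n}$, neither event occurs at any point of the net. In that case, the operator norm satisfies $\|\Gamma\|\leq\sqrt{6n}+r\|\Gamma\|$. As $r<\frac1{12}$, we get $\|\Gamma\|\leq3\sqrt n$, which is the first claim.

For the second, let $h:=x/\sqrt M$, so that $\Gamma h=\Phi_V^*x$, and take a net point $v$ within distance $r$ of $h$. If $|(\Gamma h)_i|<t$, then $|(\Gamma v)_i|<2t$ or $|(\Gamma(h-v))_i|>t$. The former holds for fewer than $\delta n/2$ indices, and the latter for at most $\|\Gamma(h-v)\|^2/t^2\leq9nr^2/t^2=\delta n/4$ indices.
\end{proof}

\subsection{Main result}

We now follow the procedure from beginning to end.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Take $t$ and $C$ from Lemma~\ref{lem.random} with $\delta:=(1-\alpha)/(2d)$, and assume that the conclusion of that lemma holds. Put $c:=t^2\sqrt{(1-\alpha)/8}<1$. Replacing $(x,\nu)$ by $(bx,b^2\nu)$ with $b>0$ only multiplies $\tilde{x}$ by $b$, so we may assume that $\|x\|^2=M$. Then $\|\nu\|^2=\sigma^2n$. As before, write $a_i=\langle x,\varphi_i\rangle$ and $\omega_i=\sgn a_i$.

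\smallskip
\emph{Pruning.} Call an edge \emph{light} if $|w_{ij}|<t^2/2$. A light edge has an endpoint with $|a_i|<t$, or else it has $|\varepsilon_{ij}|>t^2/2$. By~\eqref{eq.edge noise} and~\eqref{eq.random}, the number of light edges is at most
\begin{equation}
\label{eq.count}
d\delta n+4\sigma^2n/t^4\leq(1-\alpha)n.
\end{equation}
Each round of Step~1 removes a light edge as long as one remains, so $G'$ has none. By Theorem~\ref{thm.pruning}, we also have $|V'|>qn$ and $\lambda_2(G')\geq\tau$.

\smallskip
\emph{Phases.} On each edge of $G'$, the triangle inequality gives
\[
\frac{t^2}{2}\,|\rho_{ij}-\overline{\omega_i}\omega_j|
\leq\big|w_{ij}-|w_{ij}|\,\overline{\omega_i}\omega_j\big|
\leq|\varepsilon_{ij}|+\big||a_ia_j|-|w_{ij}|\big|
\leq2|\varepsilon_{ij}|.
\]
Hence $Q(\omega)\leq16\sigma^2n/t^4$. All degrees in $G'$ are at least $1$, so Theorem~\ref{thm.sync} provides a $\theta$ with
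\begin{equation}
\label{eq.phases}
\sum_{i\in V'}|s_i-\ee^{\ii\theta}\omega_i|^2\leq\frac{384}{\tau t^4}\,\sigma^2n.
\end{equation}

\smallskip
\emph{Magnitudes.} Cauchy--Schwarz gives $\sum_{i\in V}|\nu_i|\leq\sigma n$, and so $\sum_{i\in V}z_i^+\leq10n$ by~\eqref{eq.random}. Let $B:=\max_{i\in V''}z_i^+$. At least $|V'|-|V''|+1>(q-\kappa)n$ vertices have $z_i^+\geq B$, whence $B\leq10/(q-\kappa)$. For $i\in V''$, write
\[
y_i-\ee^{\ii\theta}a_i=\sqrt{z_i^+}\,\big(s_i-\ee^{\ii\theta}\omega_i\big)+\Big(\sqrt{z_i^+}-|a_i|\Big)\ee^{\ii\theta}\omega_i.
\]
Since $\big(\sqrt{z_i^+}-|a_i|\big)^2\leq\big|z_i^+-|a_i|^2\big|\leq|\nu_i|$, inequality~\eqref{eq.phases} yields
\begin{equation}
\label{eq.coefficients}
\|y-\ee^{\ii\theta}\Phi_{V''}^*x\|^2
\leq2B\sum_{i\in V''}|s_i-\ee^{\ii\theta}\omega_i|^2+2\sum_{i\in V''}|\nu_i|
\leq(K_0\sigma^2+2\sigma)n,
\end{equation}
where $K_0:=7680/((q-\kappa)\tau t^4)$.

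\smallskip
\emph{Least squares.} We have $|V''|-\delta n\geq(\frac23-\frac16)n=n/2$. So the second part of~\eqref{eq.random}, after rescaling, gives
\begin{equation}
\label{eq.lower}
\|\Phi_{V''}^*h\|^2\geq\frac n2\cdot\frac{t^2\|h\|^2}{M}\qquad\text{for every }h\in\CC^M.
\end{equation}
In particular, $\tilde{x}$ is unique. Take $h:=\tilde{x}-\ee^{\ii\theta}x$. Then $\Phi_{V''}^*h$ is the orthogonal projection of $y-\ee^{\ii\theta}\Phi_{V''}^*x$ onto the range of $\Phi_{V''}^*$. Combining~\eqref{eq.coefficients} and~\eqref{eq.lower} with $\sigma<1$, we conclude that
\[
\frac{\|\tilde{x}-\ee^{\ii\theta}x\|^2}{\|x\|^2}=\frac{\|h\|^2}{M}\leq\frac{2(K_0+2)}{t^2}\,\sigma.\qedhere
\]
\end{proof}

\begin{remark}
\label{rem.negative}
If $z_i<0$, then $|\nu_i|=|a_i|^2+|z_i|$. Any $y_i$ with $|y_i|^2\leq|z_i|$ therefore satisfies $|y_i-\ee^{\ii\theta}a_i|^2\leq2|\nu_i|$. So~\eqref{eq.coefficients} also holds if Step~5 uses $\sqrt{|z_i|}$, as in~\cite{BM}, or a complex square root of $z_i$.
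\end{remark}

\begin{remark}
\label{rem.linear}
Suppose that after Step~4 we also discard the $\lfloor(1-\alpha)n\rfloor$ vertices of $V''$ with the smallest $z_i$. A vertex with $z_i<t^2/2$ has $|a_i|<t$ or $|\nu_i|>t^2/2$, so the count in~\eqref{eq.count} shows that no such vertex survives. The survivors satisfy $(\sqrt{z_i}-|a_i|)^2\leq\nu_i^2/z_i\leq2\nu_i^2/t^2$, which replaces the term $2\sigma$ in~\eqref{eq.coefficients} by $4\sigma^2/t^2$. Also,~\eqref{eq.admissible} forces $1-\alpha<\frac19$, so $\kappa-(1-\alpha)-\delta>\frac12$ and~\eqref{eq.lower} still holds. The modified procedure thus has relative error $\mathcal{O}(\sigma)$ rather than $\mathcal{O}(\sqrt\sigma)$.
\end{remark}

\end{document}
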